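\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bal}{\hat{\alpha}}
\newcommand{\bga}{\hat{\gamma}}
\newcommand{\bxi}{\hat{\xi}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Matching cycles: a short proof that self-twuality propagates through orbits of ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams and Ellis-Monaghan showed that any one symmetry of a suitable kind detects a self-dual, self-Petrial, self-Wilsonial or self-trial graph among the twisted duals of a ribbon graph. Their criterion concerns the orders of certain products in the ribbon group, and is proved by solving a system of equations in that group. We give a proof in which no equations are solved. The group permutes the transitions of the medial graph, and the criterion says that two of these permutations have matching cycle lengths. Writing one under the other then produces the required twisted dual. The same viewpoint shortens the proof that their infinite family of self-trial graphs contains no self-dual graph.
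\end{abstract}

\maketitle

\section{Introduction}

Geometric duality and Petrie duality generate a group $\fS\cong S_3$ of operations on embedded graphs, studied by Wilson \cite{Wil79} for regular maps. Through the work of Chmutov \cite{Chm09} and of Ellis-Monaghan and Moffatt \cite{EMM12}, these operations can be performed on each edge separately. Abrams and Ellis-Monaghan \cite{AEM} added permutations of the edges, obtaining an action of $\fS^n\rtimes S_n$ on ribbon graphs with $n$ ordered edges. In this setting a graph is self-dual, self-Petrial, self-Wilsonial or self-trial (in their terminology, \emph{self-twual}) when it is fixed by an element that performs the same non-trivial operation on every edge.

The main theorem of \cite{AEM}, Theorem 5.5 there, says that any single graph in an orbit reveals whether the orbit contains a self-twual graph.\footnote{Results of \cite{AEM} are numbered as in the arXiv version.} Its proof derives equations for the entries of a conjugating element and multiplies them around each cycle of the edge permutation. For the converse it reorders the edges, finds one entry per cycle from a conjugacy table, defines the others recursively, and checks that the recursion closes up. Li, Jin and Yan \cite[Section 4]{LJY} extended the theorem to set systems by the same method. The theorem can also be deduced from the description of conjugacy in wreath products due to Specht \cite{Spe32} and Ore \cite{Ore42}; see \cite[Section 4.2]{JK81}. That route moves the computation elsewhere, since Ore's argument, recounted in \cite[Section 3]{BNRW}, solves the same equations.

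Here we do without the computation. Each edge carries three transitions, and $\fS^n\rtimes S_n$ consists of \emph{all} permutations of the $3n$ transitions that keep these triples together. The hypothesis of the theorem turns out to be a statement about cycle lengths. So we can use the textbook proof that permutations of equal cycle type are conjugate, and write one under the other. If the cycles are started at corresponding edges, the resulting bijection keeps the triples together automatically.

The ingredients have precedents. The description of twisted duality by transitions comes from Lins \cite{Lins} and from \cite{EMM12}, and it has a multimatroid counterpart in \cite{LJY}. Matching orbits is also how Gawron, Nekrashevych and Sushchansky \cite{GNS} classify automorphisms of rooted trees up to conjugacy, and our conjugacy statement is a special case of theirs and of Specht's. We claim no new group theory, and we use none of these results. Our contribution is the reading of the criterion of \cite{AEM} that makes its proof a few lines long.

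Sections \ref{sec:graphs} and \ref{sec:action} set up the action from the definitions. Section \ref{sec:prop} proves the main theorem and its two companions, Theorems 5.3 and 5.4 of \cite{AEM}. Section \ref{sec:family}, which is not needed for these, revisits the infinite family that \cite{AEM} constructed in response to a question of Jones and Poulton \cite{JP10}. Section \ref{sec:further} comments on the scope of the method.

\section{Ribbon graphs and transitions}\label{sec:graphs}

We describe a ribbon graph by its \emph{arrow presentation}. This has a circle for each vertex and, for each edge, two arrows marking where the edge is attached to the circles. Reversing both arrows of an edge does not change the graph. Throughout, a \emph{graph} is a ribbon graph whose edges are numbered by $[n]=\{1,\dots,n\}$, and two graphs are equal if some isomorphism between them preserves the numbers. Thus our $G$ is the pair $(G,\ell)$ of \cite{AEM}. Isolated vertices are unaffected by everything below, and we ignore them.

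Let an edge have arrows $A$ and $B$, with tails $A^-,B^-$ and heads $A^+,B^+$. These four points are its \emph{flags}. The \emph{medial graph} is the $4$-regular abstract graph with a vertex for each edge, whose half-edges are the flags and whose edges are the arcs between consecutive arrows. A \emph{transition} is a division of the four flags of an edge into two pairs. There are three, which we name $v$, $f$ and $z$, for vertex, face and zigzag:
\[
v=\{A^-A^+,\,B^-B^+\},\qquad f=\{A^+B^-,\,B^+A^-\},\qquad z=\{A^-B^-,\,A^+B^+\}.
\]
The medial graph and the names determine the graph. To recover the arrows of an edge, join the flags paired by $v$, and direct the two segments so that their heads are paired by $z$.

\section{The ribbon group action on transitions}\label{sec:action}

The \emph{twist} $\tau$ of an edge reverses one of its arrows. The \emph{partial dual} $\delta$ replaces $A$ and $B$ by arrows from $A^+$ to $B^-$ and from $B^+$ to $A^-$. Neither operation changes the medial graph. The first exchanges the names $f$ and $z$ at that edge, and the second exchanges $v$ and $f$. We therefore identify $\fS=\langle\delta,\tau\rangle$ with the symmetric group on $\{v,f,z\}$, where $\delta=(v\;f)$ and $\tau=(f\;z)$. Permutations are composed from right to left.

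The transitions of a graph are now named by the points of $\Omega=[n]\times\{v,f,z\}$. Call $B_i=\{i\}\times\{v,f,z\}$ a \emph{block}, and let $W$ be the group of all permutations of $\Omega$ that take blocks to blocks. Each element of $W$ is given by a unique pair $(\bga,\pi)$, with $\bga=(\gamma_1,\dots,\gamma_n)\in\fS^n$ and $\pi\in S_n$, through
\[
(\bga,\pi)\colon\ (i,t)\longmapsto\bigl(\pi(i),\,\gamma_{\pi(i)}(t)\bigr).
\]
Write $\bga\pi$ for the tuple with $i$th entry $\gamma_{\pi(i)}$, and multiply and invert tuples entrywise. Composing permutations gives
\begin{equation}\label{eq:mult}
(\bal,\pi)(\bga,\mu)=(\bal\cdot\bga\pi^{-1},\,\pi\mu),
\end{equation}
so $W$ is the group $\fS^n\rtimes S_n$ of \cite{AEM}.

An element $w\in W$ acts on graphs by changing each name $p\in\Omega$ to $w(p)$. This is an action because renamings compose. It is the action of \cite{AEM}, since $(\bga,\pi)$ renumbers each edge $i$ as $\pi(i)$ and then performs $\gamma_j$ on each edge $j$. Let $\one$ and $\iota$ be the identities of $\fS^n$ and $S_n$. We write $\Orb(F)$ for the orbit of $F$ under $W$, and $\Orb_\iota(F)$ for its orbit under the elements $(\bga,\iota)$.

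\begin{definition}\label{def:self}
A graph $G$ is \emph{self-$\bga$ via $\mu$} if $(\bga,\mu)G=G$, and \emph{canonically self-$\bga$} if this holds with $\mu=\iota$. For $g\in\fS$ put $\mathbf g=(g,\dots,g)$. A self-$\mathbf g$ graph is \emph{self-dual}, \emph{self-Petrial} or \emph{self-Wilsonial} when $g$ is $\delta$, $\tau$ or $\tau\delta\tau$, respectively, and \emph{self-trial} when $g$ has order $3$.
\end{definition}

We allow $\bga=\one$. Remark \ref{rem:trivial} shows that the main theorem requires this.

\section{Propagation of twuality}\label{sec:prop}

Fix $g\in\fS$ and $\mu\in S_n$. Call $(\bxi,\mu')\in W$ \emph{admissible} if $\mu'$ is conjugate to $\mu$ in $S_n$ and
\[
\ord(\xi_{c_m}\cdots\xi_{c_1})=\ord(g^m)
\]
for every cycle $(c_1\ \dots\ c_m)$ of $\mu'$, including those of length one.

\begin{theorem}[{\cite[Theorem 5.5]{AEM}}]\label{thm:main}
For any graph $F$ with $n$ edges, the following are equivalent.
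\begin{enumerate}
\item Some graph in $\Orb(F)$ is self-$\mathbf g$ via $\mu$.
\item Every graph in $\Orb(F)$ is self-$\bxi$ via $\mu'$ for some admissible $(\bxi,\mu')$.
\item Some graph in $\Orb(F)$ is self-$\bxi$ via $\mu'$ for some admissible $(\bxi,\mu')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $u=(\mathbf g,\mu)$, and let $x=(\bxi,\mu')$ be any element of $W$. Each cycle of $x$ on $\Omega$ lies \emph{over} a cycle $C=(c_1\ \dots\ c_m)$ of $\mu'$, in that it runs through the blocks $B_{c_1},\dots,B_{c_m}$ in cyclic order. It visits $B_{c_m}$ once every $m$ steps, and $x^m$ acts on this block as $\xi_{c_m}\cdots\xi_{c_1}$. So the cycles over $C$ have lengths
\[
m,\,m,\,m\qquad\text{or}\qquad m,\,2m\qquad\text{or}\qquad 3m,
\]
according as this product has order $1$, $2$ or $3$. For $u$ the product is $g^m$. Hence, given that $\mu'$ is conjugate to $\mu$, the element $x$ is admissible exactly when its cycles over each $m$-cycle of $\mu'$ have the same lengths as the cycles of $u$ over an $m$-cycle of $\mu$.

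(1)$\Rightarrow$(2). If $u$ fixes $H\in\Orb(F)$, then $wuw^{-1}$ fixes $wH$ for each $w\in W$. This conjugate is $u$ with its points and blocks renamed, so it is admissible.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Let an admissible $x$ fix $G\in\Orb(F)$, and choose $\sigma\in S_n$ with $\sigma\mu'=\mu\sigma$. For each cycle $C$ of $\mu'$, pick $c\in C$ and write out the cycles of $x$ over $C$, starting each in $B_c$. Under them write the cycles of $u$ over $\sigma(C)$, with equal lengths aligned, starting each in $B_{\sigma(c)}$. Let $w$ be the permutation of $\Omega$ sending each point to the one under it, so that $wxw^{-1}=u$. After $j$ steps, two aligned cycles are in the blocks numbered $\mu'^{\,j}(c)$ and $\mu^j\sigma(c)=\sigma\mu'^{\,j}(c)$. Thus $w(B_i)=B_{\sigma(i)}$ for all $i$. So $w\in W$, and $u$ fixes $wG\in\Orb(F)$.
\end{proof}

\begin{example}
Take $g=\delta\tau=(v\;f\;z)$, $\mu=(1\;2\;3)$ and $x=(\one,\mu)$. The two rows are
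\[
\begin{array}{rccc}
x:&(1v\ \ 2v\ \ 3v)&(1f\ \ 2f\ \ 3f)&(1z\ \ 2z\ \ 3z)\\
u:&(1v\ \ 2f\ \ 3z)&(1f\ \ 2z\ \ 3v)&(1z\ \ 2v\ \ 3f).
\end{array}
\]
Reading downwards gives $w=((1,g,g^2),\iota)$. So if an automorphism of $G$ cycles its three edges, then $wG$ is self-trial.
\end{example}

The other two main results of \cite{AEM} follow at once.

\begin{theorem}[{\cite[Theorem 5.3]{AEM}}]\label{thm:canonical}
Let $g\in\fS$ have order $r\in\{2,3\}$. For any graph $F$, the following are equivalent.
\begin{enumerate}
\item Some graph in $\Orb_\iota(F)$ is canonically self-$\mathbf g$.
\item Every graph in $\Orb_\iota(F)$ is canonically self-$\bxi$ for some $\bxi$ with all entries of order $r$.
\item Some graph in $\Orb_\iota(F)$ is canonically self-$\bxi$ for some $\bxi$ with all entries of order $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\mu=\iota$, the admissible elements are the $(\bxi,\iota)$ with all entries of order $r$. In the proof of Theorem \ref{thm:main} take $\sigma=\iota$. Then $w$ fixes every block, so $wG\in\Orb_\iota(G)$.
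\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{AEM}}]\label{thm:conj}
If $H$ is self-$\bga$ via $\mu$, then $(\bal,\pi)H$ is self-$\bga'$ via $\mu'$, where $\mu'=\pi\mu\pi^{-1}$ and $\bga'=\bal\cdot\bga\pi^{-1}\cdot\bal^{-1}\mu'^{-1}$.
\end{theorem}

\begin{proof}
By \eqref{eq:mult}, $(\bga',\mu')(\bal,\pi)=(\bal\cdot\bga\pi^{-1},\pi\mu)=(\bal,\pi)(\bga,\mu)$. Apply both sides to $H$.
\end{proof}

\section{Self-trial graphs that are not self-dual}\label{sec:family}

Let $n=3k$, and read edge numbers modulo $n$. Let $H_k$ be the orientable one-vertex graph whose edge-ends occur in the cyclic order
\[
2,\,1,\,3,\,2,\,4,\,3,\ \dots,\ n,\,n-1,\,1,\,n.
\]
Put $g=\delta\tau$, and let $\bal$ consist of $k$ entries $1$, then $k$ entries $g$, then $k$ entries $g^2$. The family of \cite[Section 7.2]{AEM} is $G_k=(\bal,\iota)H_k$. There, self-duality is excluded by an analysis of $G_k$ in each residue class of $k$ modulo $6$. We look at $H_k$ instead.

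Around the ends of edge $i$ the cyclic order reads $i-2,\,i,\,i-1,\,i+1,\,i,\,i+2$. Call the flags of this edge $-2,-1,1,2$ in order of appearance. In the medial graph, flag $d$ at $i$ is joined to flag $-d$ at $i+d$, and at every $i$ the transitions are
\begin{equation}\label{eq:trans}
v=\{\{-2,-1\},\{1,2\}\},\quad f=\{\{-1,1\},\{-2,2\}\},\quad z=\{\{-2,1\},\{-1,2\}\}.
\end{equation}

\begin{lemma}\label{lem:rigid}
If $k\ge3$ and $(\bga,\pi)$ fixes $H_k$, then $\bga=\one$.
\end{lemma}

\begin{proof}
The isomorphism between $(\bga,\pi)H_k$ and $H_k$ gives an automorphism of the medial graph that acts as $\pi$ on its vertices and as $(\bga,\pi)$ on its transitions. Since $n\ge9$, the medial graph is simple, each edge $\{i,i+1\}$ lies in two triangles, and each edge $\{i,i+2\}$ lies in only one. So $\pi$ preserves the cycle $1,2,\dots,n$, and $\pi(i)=\varepsilon i+c$ for some $c$ and some $\varepsilon=\pm1$. The automorphism therefore takes flag $d$ at $i$ to flag $\varepsilon d$ at $\pi(i)$. Each transition in \eqref{eq:trans} is invariant under $d\mapsto-d$, so $\bga=\one$.
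\end{proof}

\begin{proposition}[{\cite[Proposition 7.1]{AEM}}]\label{prop:family}
For every $k\ge1$, the graph $G_k$ is self-trial, but neither self-dual nor self-Petrial.
\end{proposition}

\begin{proof}
As in \cite{AEM}, let $\mu(i)=i+k$. Then $(\one,\mu)$ fixes $H_k$, and $\alpha_i\alpha_{i-k}^{-1}=g$ for all $i$, so $G_k$ is self-trial by Theorem \ref{thm:conj}. Since $g$ and $\delta$ generate $\fS$, if $G_k$ is self-dual then it is also self-Petrial.

Suppose then that $G_k$ is self-Petrial via $\nu$. By Theorem \ref{thm:conj}, $H_k=(\bal^{-1},\iota)G_k$ is self-$\bga$ via $\nu$, where $\gamma_i=\alpha_i^{-1}\,\tau\,\alpha_{\nu^{-1}(i)}$. The entries of $\bal$ are even permutations, so every $\gamma_i$ is odd. For $k\ge3$ this contradicts Lemma \ref{lem:rigid}.

For $k\le2$ we count loops, as in \cite{AEM}. The vertices of $G_k$ are traced by following the transitions $\alpha_i^{-1}(v)$ in \eqref{eq:trans}, which are $v$, $z$ and $f$ on the successive thirds of $[n]$. So $G_1$ has the single vertex $(1,2,1,3,2,3)$, and $G_2$ has the vertices $(1,2,6,4,3)$ and $(1,6,5,4,2,3,5)$. Each graph has an odd number of loops. The Petrial exchanges twisted and untwisted loops, so neither graph is self-Petrial.
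\end{proof}

\begin{remark}\label{rem:trivial}
Definition 4.2 of \cite{AEM} requires $\bga\ne\one$, although the proof of Theorem 5.6 there uses the wider meaning of our Definition \ref{def:self}. Item (2) of Theorem \ref{thm:main} must be read with the wider meaning. Indeed, for $k\ge3$ the orbit of $H_k$ contains the self-trial graph $G_k$, yet by Lemma \ref{lem:rigid} the graph $H_k$ is not self-$\bxi$ for any $\bxi\ne\one$. The distinction disappears whenever $\mu$ has a cycle of length $m$ with $g^m\ne1$, since then every admissible element has $\bxi\ne\one$.
\end{remark}

\section{Further directions}\label{sec:further}

Section \ref{sec:prop} uses nothing about graphs except that $W$ acts on them. The proofs therefore apply unchanged to the set systems and delta-matroids of \cite{LJY}. They also apply to any action of $S_d\wr S_n$, once the orders in the definition of admissibility are replaced by cycle types. They do rely on every permutation of a block being available, so for a general wreath product the argument of Specht and Ore remains the appropriate one.

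Lemma \ref{lem:rigid} finds the whole stabilizer of a graph from the automorphisms of its medial graph. It would be interesting to know how far the census of self-trial graphs in \cite{AEM} could be extended by searching through $4$-regular abstract graphs, rather than through one-vertex ribbon graphs.

\end{document}
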